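\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{quest}[theo]{Question}
\renewenvironment{proof}{\smallbreak\noindent{\sc Proof --- }}{\hfill$\square$\medbreak}
\newcommand{\F}{\mathfrak F}
\newcommand{\D}{\mathfrak D}
\newcommand{\N}{\mathfrak N}
\newcommand{\C}{\mathfrak C}
\newcommand{\A}{\mathcal A}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Alt}{\operatorname{Alt}}

\title{Lattice Formations and Residuals of Joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a formation of finite groups. A subgroup $H$ of a finite group $G$ is \emph{$\F$-subnormal} in $G$ if there is a chain $H=H_0<H_1<\ldots<H_n=G$ in which each $H_{i-1}$ is a maximal subgroup of $H_i$ containing the $\F$-residual $H_i^\F$. Shemetkov asked for all local formations whose $\F$-subnormal subgroups form a sublattice of the subgroup lattice in every finite group (Kourovka Notebook, Problem 9.75). The known answers assume that $\F$ is subgroup-closed. We prove that every formation with this lattice property, local or not, is subgroup-closed, and we list all such formations. The local ones are described by a partition of a set of primes, a class of simple groups, and a normal subgroup of $\Aut(S)$ for each remaining simple group $S$. We also prove that the local lattice formations are exactly the formations for which $\langle H,K\rangle^\F=\langle H^\F,K^\F\rangle$ whenever $H$ and $K$ are $\F$-subnormal. This solves the classification problem for formations with the generalised Wielandt property for residuals.
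\end{abstract}

\noindent{\it Mathematics Subject Classification (2020)}: 20D10, 20D35, 20E15

\noindent{\it Keywords}: lattice formation; $\F$-subnormal subgroup; residual; GWP-formation

\section{Introduction}

All groups in this paper are finite, and all formations are non-empty. Two theorems of Wielandt govern joins of subnormal subgroups (see \cite{LS}). The first states that the subnormal subgroups of a group form a sublattice of its subgroup lattice. The second states that the nilpotent residual of a join of two subnormal subgroups is the product of their nilpotent residuals. Every formation $\F$ has its own notion of subnormality, and it is natural to ask for which $\F$ these two theorems survive.

\medskip

A formation $\F$ is a \emph{lattice formation} if, in every group, the join and the intersection of two $\F$-subnormal subgroups are $\F$-subnormal. Shemetkov raised the problem of finding all local lattice formations in \cite{Sh}, and it became Problem 9.75 of the Kourovka Notebook \cite{Kou}. Kegel \cite{Ke} asked a parallel question for the variant now called K-$\F$-subnormality. For subgroup-closed saturated formations, the problem was solved by Ballester-Bolinches, Doerk and P\'erez-Ramos \cite{BDP} in the soluble universe, and by Vasil'ev, Kamornikov and Semenchuk \cite{VKS} in general. Saturation was later removed by Vasil'ev and Kamornikov \cite{VK} for soluble formations, and by Yi and Kamornikov \cite{YK} for arbitrary ones. All these results assume that $\F$ is subgroup-closed, which Shemetkov's problem does not. Without this assumption, it is not even clear that an $\F$-subnormal subgroup is $\F$-subnormal in intermediate subgroups. Moreover, in \cite{VKS} and \cite{YK} the insoluble part of $\F$ is specified only through closure properties and conditions on its critical groups.

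\medskip

A formation $\F$ has the \emph{generalised Wielandt property for residuals}, or is a \emph{GWP-formation}, if $\langle H,K\rangle^\F=\langle H^\F,K^\F\rangle$ for any two $\F$-subnormal subgroups $H$ and $K$ of any group. Kamornikov \cite{K96} proved that GWP-formations are subgroup-closed lattice Fitting formations. Ballester-Bolinches and Ezquerro asked for their precise description (see \cite{BE}, p.~301). It is known that they are saturated \cite{BKP1}, their Frattini-free critical groups have been described \cite{K15}, and several families of examples have been found (see \cite{K96}, \cite{K15}, \cite{BKP2}). To the best of our knowledge, the classification has remained open.

\medskip

Here we solve both problems. The answer is given by the \emph{standard formations} of Section \ref{prel}. Roughly speaking, a standard formation consists of the groups that split as direct products along a fixed partition of a set of primes, and in which each non-abelian simple group $S$ behaves in one of two ways. Either chief factors of type $S$ are unrestricted, or they must be simple and only a prescribed normal subgroup of $\Aut(S)$ may act on them. Our main results are the following:
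\begin{itemize}
\item[(i)] a local formation is a lattice formation if and only if it is standard (see Theorem \ref{local});
\item[(ii)] every lattice formation is subgroup-closed, and arises from a standard one by restricting the Sylow subgroups for the primes that form a block on their own (see Theorem \ref{general});
\item[(iii)] a formation is a GWP-formation if and only if it is standard, so the GWP-formations are precisely the saturated lattice formations (see Theorems \ref{gwp} and \ref{local}).
\end{itemize}
We also show that, for a standard formation containing all nilpotent groups, the residual of a join is the \emph{product} of the residuals (see Corollary \ref{product}). For $\sigma$-nilpotent residuals this is a theorem of Ferrara and Trombetti \cite{FT}, on which the proof of the corollary relies.

\medskip

Section \ref{prel} contains the definitions and the quoted results; other notation follows \cite{DH} and \cite{BE}. In Section \ref{closed} we show that a closure property shared by the two problems forces a subgroup-closed formation to be standard. Residuals are treated in Section \ref{res}, and lattice formations in Section \ref{lat}. The classification of finite simple groups is used only through Lemma \ref{out}.

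\section{Preliminaries and notation}\label{prel}

We write $C_p$ for a group of prime order $p$, and $\pi(G)$ for the set of prime divisors of $|G|$. The \emph{characteristic} of a formation $\F$ is the set of primes $p$ with $C_p\in\F$. By the Gasch\"utz--Lubeseder--Schmid theorem, a formation is local if and only if it is saturated (see \cite{DH}, IV.4.6).

\subsection*{$\F$-Subnormality}

A maximal subgroup $M$ of $G$ is \emph{$\F$-normal} if $G^\F\le M$, that is, if the primitive group $G/M_G$ belongs to $\F$. A subgroup $H$ is \emph{$\F$-subnormal} in $G$ if there is a chain
$$H=H_0\le H_1\le\ldots\le H_n=G\qquad(n\ge0)$$
in which each $H_{i-1}$ is an $\F$-normal maximal subgroup of $H_i$. It is \emph{K-$\F$-subnormal} if there is such a chain in which, for each $i$, either $H_{i-1}\trianglelefteq H_i$ or $H_i^\F\le H_{i-1}$.

Thus $\F$-subnormal subgroups are K-$\F$-subnormal, and two formations with the same primitive groups have the same $\F$-subnormal subgroups. If $\F$ has characteristic $\pi$, then all subgroups of a nilpotent $\pi$-group are $\F$-subnormal. The next two lemmas (see \cite{BE}, Section 6.1) will often be used without reference.

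\begin{lem}\label{basic}
Let $\F$ be a formation. Then $\F$-subnormality and K-$\F$-subnormality are transitive relations, and they are preserved by images and preimages under epimorphisms.
\end{lem}

In particular, if $H_i$ is $\F$-subnormal in $G_i$ for $i=1,2$, then $H_1\times H_2$ is $\F$-subnormal in $G_1\times G_2$.

\begin{lem}\label{hered}
Let $\F$ be a subgroup-closed formation, and let $H$ and $K$ be subgroups of a group $G$.
\begin{itemize}
\item[\rm(1)] $H^\F\le G^\F$; and if $G^\F\le H$, then $H$ is $\F$-subnormal in $G$.
\item[\rm(2)] If $H$ is $\F$-subnormal (resp.\ K-$\F$-subnormal) in $G$, then $H\cap K$ is $\F$-subnormal (resp.\ K-$\F$-subnormal) in $K$.
\item[\rm(3)] If $H$ is K-$\F$-subnormal in $G$, then $H^\F$ is subnormal in $G$.
\end{itemize}
\end{lem}

We also need two results of Wielandt: a minimal normal subgroup normalizes every subnormal subgroup, and a perfect subnormal subgroup permutes with every subnormal subgroup (see \cite{DH}, A.14.3, and \cite{LS}).

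\subsection*{Twisted wreath products and automorphism groups}

Let $K\le G$, and let $K$ act on a group $Z$. The corresponding \emph{twisted wreath product} is a group $W=B\rtimes G$, where $B$ is a direct product of $|G:K|$ copies of $Z$, permuted transitively by $G$. One copy, which we identify with $Z$, has stabilizer $K$, and $K$ acts on it in the given way (see \cite{Hu}, I.15.10). We always denote by $B_1$ the product of the other copies. For every $L\le K$ we have
$$B_1\trianglelefteq BL\quad\text{and}\quad BL/B_1\simeq Z\rtimes L,$$
where $B_1L/B_1$ corresponds to $L$. In particular, $Z\rtimes K$ is a section of $W$.

\begin{lem}\label{out}
Let $S$ be a non-abelian simple group, and let $\rho$ be a set of primes containing $\pi(S)$. Then $\Out(S)$ is soluble and has a normal Hall $\rho$-subgroup.
\end{lem}
\begin{proof}
If $S$ is alternating, sporadic or the Tits group, then $\Out(S)$ is a $2$-group. Otherwise, by Theorem 2.5.12 of \cite{GLS}, the diagonal automorphisms give an abelian normal $\pi(S)$-subgroup of $\Out(S)$. The quotient is either abelian or the direct product of a cyclic group and $\operatorname{Sym}(3)$. The latter occurs only for $S=D_4(q)$, whose order is divisible by $6$.
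\end{proof}

\subsection*{Standard formations}

Let $\sigma$ be a partition of some set of primes; its members are called \emph{blocks}. Adapting the terminology of Skiba \cite{Sk}, we call a group \emph{$\sigma$-nilpotent} if it is a direct product of groups each of which is a $\rho$-group for some block $\rho$. These groups form a subgroup-closed saturated formation $\N_\sigma$.

Let $\Sigma$ be a class of non-abelian simple groups. For each non-abelian simple group $S\notin\Sigma$, let $\A_S$ be a normal subgroup of $\Aut(S)$, chosen compatibly with isomorphisms. We identify $S$ with $\operatorname{Inn}(S)$, so either $\A_S=\{1\}$ or $S\le\A_S$. Define $\F(\sigma,\Sigma,\A)$ as the class of all $\sigma$-nilpotent groups $G$ in which every non-abelian chief factor $X$ satisfies one of the following conditions:
\begin{itemize}
\item $X$ is a direct power of a member of $\Sigma$;
\item $X$ is simple, $X\notin\Sigma$, and the automorphisms induced by $G$ on $X$ lie in $\A_X$.
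\end{itemize}
We call the triple $(\sigma,\Sigma,\A)$ \emph{admissible}, and the class $\F(\sigma,\Sigma,\A)$ \emph{standard}, if:
\begin{itemize}
\item[(A1)] every member of $\Sigma$ is $\sigma$-nilpotent and has all its non-abelian simple sections in $\Sigma$;
\item[(A2)] every subgroup of every $\A_S$ belongs to $\F(\sigma,\Sigma,\A)$.
\end{itemize}
For a given $S$, these conditions involve only $\sigma$ and the data attached to the simple sections of $S$. So all admissible triples can be built by induction on $|S|$.

For example, we obtain $\N_\sigma$ when $\Sigma$ consists of all $\sigma$-nilpotent non-abelian simple groups and every $\A_S$ is trivial. For another example, take the single block $\{2,3,5\}$, let $\Sigma$ be empty, and put $\A_S=S$ for $S=\Alt(5)$ and $\A_S=\{1\}$ otherwise. This gives the extensions of soluble $\{2,3,5\}$-groups by direct powers of $\Alt(5)$.

\begin{lem}\label{standard}
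Every standard class is a subgroup-closed saturated formation.
\end{lem}
\begin{proof}
Let $\F=\F(\sigma,\Sigma,\A)$ be standard. The Jordan--H\"older theorem shows that $\F$ is a formation. It is saturated because $\N_\sigma$ is saturated and Frattini subgroups are soluble.

Let $H\le G\in\F$. Then $H$ is $\sigma$-nilpotent. Each non-abelian chief factor $X$ of $H$ is $H$-isomorphic to an $H$-chief factor of $(H\cap L)M/M$, for some non-abelian chief factor $L/M$ of $G$. If $L/M$ is a power of a member of $\Sigma$, then so is $X$, by (A1). Otherwise $S=L/M$ is simple, and $H$ induces on it a subgroup $\overline H$ of $\A_S$. Now $(H\cap L)M/M$ is $H$-isomorphic to a normal subgroup of $\overline H$, and $\overline H\in\F$ by (A2). So $X$ satisfies the required condition also in this case.
\end{proof}

\section{Join-closed formations}\label{closed}

We call a subgroup-closed formation $\F$ \emph{join-closed} if it contains every group generated by $\F$-subnormal $\F$-subgroups. This section shows that such a formation is standard. By Lemma \ref{hered} (1), a join-closed formation $\F$ has the following property:
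\begin{itemize}
\item[(E)] if $N\trianglelefteq G$, $G/N\in\F$, and $G$ is generated by $\F$-subgroups of the form $N\langle x\rangle$, then $G\in\F$.
\end{itemize}
The first lemma is familiar from the saturated case (see \cite{BDP} and \cite{VKS}). We give a proof, since saturation is not available to us.

\begin{lem}\label{blocks}
Let $\F$ be a join-closed formation of characteristic $\pi$. Then there is a partition $\sigma$ of $\pi$ such that:
\begin{itemize}
\item[\rm(1)] every $\F$-group is $\sigma$-nilpotent;
\item[\rm(2)] if $\rho\in\sigma$, and $G$ is a $\rho$-group with a soluble normal subgroup $N$ such that $G/N\in\F$, then $G\in\F$.
\end{itemize}
\end{lem}
\begin{proof}
Every $\F$-group is a $\pi$-group. Every $p$-group embeds in a $p$-group generated by elements of order $p$, namely a Sylow subgroup of a symmetric group. Hence $\F$ contains all $p$-groups for $p\in\pi$. For $p,q\in\pi$, write $q\sim p$ if $\F$ contains every extension of a $q$-group by a $p$-group. This relation is reflexive. We claim that
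\begin{equation}\tag{$*$}
\text{if $q\sim p$ and $G\in\F$ is generated by $p$-elements, then $q\sim r$ for all $r\in\pi(G)$.}
\end{equation}
We may assume $r\ne q$, so the relevant extensions split. Let a subgroup $C\le G$ of order $r$ act on a $q$-group $Q$, and form the twisted wreath product $B\rtimes G$. Since $B\langle x\rangle\in\F$ for each $p$-element $x$ of $G$, property (E) gives $B\rtimes G\in\F$. Hence $Q\rtimes C\in\F$. Thus $\F$ contains every extension of a $q$-group by $C_r$.

Now let an arbitrary $r$-group $R$ act on a $q$-group $Q$. Embed $R$ in an $r$-group $R^*$ generated by elements of order $r$. By (E), the twisted wreath product of $Q$ by $R^*$ belongs to $\F$, and so does its section $Q\rtimes R$. This proves $(*)$.

Suppose $q\sim p$ with $q\ne p$, and let $U$ be a non-trivial irreducible $\mathbb F_qC_p$-module. The group $U\rtimes C_p$ belongs to $\F$ and is generated by $p$-elements. So, by $(*)$, $s\sim p$ implies $s\sim q$ for every $s\in\pi$. Taking $s=p$ shows that $\sim$ is symmetric, and transitivity then follows. Let $\sigma$ be the set of equivalence classes.

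If $G\in\F$ and $p\in\rho\in\sigma$, then the $p$-elements of $G$ generate a normal subgroup, which is a $\rho$-group by $(*)$. This gives (1). In (2), induction on $|N|$ allows us to assume that $N$ is a $q$-group for some $q\in\rho$. Then $N\langle x\rangle\in\F$ for each element $x$ of prime power order, and (E) applies.
\end{proof}

The next lemma is the source of the dichotomy for simple groups. As soon as one $\F$-group permutes copies of $S$ non-trivially, there is no restriction on chief factors of type $S$.

\begin{lem}\label{free}
Let $\F$ be a join-closed formation, and let $\sigma$ be as in Lemma \ref{blocks}. Suppose that some $\F$-group has a chief factor $S^n$, where $S$ is non-abelian simple and $n>1$. Let $\rho$ be the block containing $\pi(S)$. Then $\F$ contains every $\rho$-group $Y$ having a normal subgroup $N\simeq S^m$ with $Y/N$ soluble.
\end{lem}
\begin{proof}
Choose $G\in\F$ with a minimal normal subgroup $S^n$, and a $p$-element $x\in G$, for some prime $p$, that moves one of the simple factors. Since $G$ is $\sigma$-nilpotent, $p\in\rho$. Let $k>1$ be the length of the orbit of this factor under $\langle x\rangle$, and let $\alpha$ be the automorphism that $x^k$ induces on it.

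For a $p$-automorphism $\beta$ of a group $Y$, define a $p$-automorphism $\theta_\beta$ of $Y^k$ by
$$(y_1,\ldots,y_k)\longmapsto(y_k^\beta,y_1,\ldots,y_{k-1}).$$
The product of the factors in the orbit can be identified with $S^k$ so that $x$ acts as $\theta_\alpha$. The subgroup $S^k\langle\theta_\alpha\rangle$ of $\Aut(S^k)$ is then a section of $G$. The group $P=S^k\rtimes\langle\theta_\alpha\rangle$ is a subdirect product of this subgroup and $\langle\theta_\alpha\rangle$, so $P\in\F$.

Let $Y$ and $N$ be as in the statement. We claim that $Y\in\F$, provided that $Y$ has a $p$-automorphism $\beta$ acting on $N=S^m$ as $(\alpha,\ldots,\alpha)$. Put
$$\theta=\theta_\beta,\qquad \Gamma=Y^k\rtimes\langle\theta\rangle,\qquad H=N^k\langle\theta\rangle.$$
Then $H$ is a subdirect product of $\langle\theta\rangle$ and $m$ copies of $P$, so $H\in\F$. Moreover, $\Gamma/N^k$ is a soluble $\rho$-group, so it belongs to $\F$ by Lemma \ref{blocks}. Thus $H$ and its conjugates are $\F$-subnormal in $\Gamma$, and hence in $H^\Gamma$. It follows that $H^\Gamma\in\F$. But $H^\Gamma$ contains
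$$[(y,1,\ldots,1),\theta]=(y^{-1},y,1,\ldots,1)$$
for every $y\in Y$. So $Y$ is a quotient of $H^\Gamma\cap Y^k$, and the claim follows.

Apply the claim to $Y=S\wr C_p$, with $\beta$ acting as $\alpha$ on each coordinate of the base group and trivially on $C_p$. We get $S\wr C_p\in\F$. We may therefore start again with $G=S\wr C_p$ and with $x$ a generator of $C_p$. Now $\alpha=1$, and the claim applies to every $Y$, with $\beta=1$.
\end{proof}

\begin{theo}\label{structure}
Every join-closed formation is standard.
\end{theo}
\begin{proof}
Let $\F$ be join-closed, and let $\sigma$ be as in Lemma \ref{blocks}. Let $\Sigma$ consist of the non-abelian simple groups $S$ such that some $\F$-group has a chief factor $S^n$ with $n>1$. If $S\in\Sigma$ and $p\in\pi(S)$, then $S\wr C_p\in\F$ by Lemma \ref{free}. Hence $T\wr C_p\in\F$ for each non-abelian simple section $T$ of $S$, and (A1) follows.

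Let $S\notin\Sigma$ be non-abelian simple. If $S\notin\F$, put $\A_S=\{1\}$. If $S\in\F$, let $\A_S$ be the join of all $\F$-subgroups $X$ with $S\le X\le\Aut(S)$. This is a normal subgroup of $\Aut(S)$, and we show that it belongs to $\F$. Let $\rho$ be the block containing $\pi(S)$, and let $O/S$ be the normal Hall $\rho$-subgroup of $\Out(S)$. By Lemmas \ref{out} and \ref{blocks}, $O/S\in\F$. Each $X$ as above is $\sigma$-nilpotent with $C_X(S)=\{1\}$, so it is a $\rho$-group. Thus $O^\F\le S\le X\le O$. Hence $X$ is $\F$-subnormal in $O$, and so in $\A_S$. Therefore $\A_S\in\F$.

By construction, $\F\subseteq\F(\sigma,\Sigma,\A)$. In particular, (A2) holds. Suppose that the inclusion is proper, and choose $G\in\F(\sigma,\Sigma,\A)\setminus\F$ of least order. Then $G$ has a unique minimal normal subgroup $N$, and $G/N\in\F$. Also, $G$ is a $\rho$-group for some block $\rho$. By Lemma \ref{blocks}, $N$ is not abelian. If $N$ is a power of a member of $\Sigma$, then $N\langle x\rangle\in\F$ for all $x\in G$ by Lemma \ref{free}, and (E) gives $G\in\F$. Otherwise $N$ is simple, and $G$ embeds in $\A_N\in\F$. Both cases contradict the choice of $G$.
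\end{proof}

\section{Residuals of joins}\label{res}

We now compute the residual of a join for a standard formation $\F=\F(\sigma,\Sigma,\A)$. Let $\sigma^*$ be obtained from $\sigma$ by adding, if it is non-empty, the set of all primes lying in no block. For each $\rho\in\sigma^*$, every $\F$-group is the direct product of a $\rho$-group and a $\rho'$-group. We need two lemmas, one for each way in which a chief factor can prevent a group from belonging to $\F$.

\begin{lem}\label{coprime}
Let $\F=\F(\sigma,\Sigma,\A)$ be standard, and let $\rho\in\sigma^*$. Let $V$ be a normal $\rho$-subgroup of a group $G$, and let $H$ be K-$\F$-subnormal in $G$. Then $[V,\langle x\rangle]\le H^\F$ for every $\rho'$-element $x$ of $H$.
\end{lem}
\begin{proof}
In $G/G^\F$ the $\rho$-elements commute with the $\rho'$-elements, so $[V,\langle x\rangle]\le G^\F$. This settles the case $H=G$. We use induction on the length of a chain from $H$ to $G$. Let $M$ be the term preceding $G$. Since $M\trianglelefteq G$ or $G^\F\le M$, we have $[V,\langle x\rangle]\le V\cap M$. Coprime action and the induction hypothesis give
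$$[V,\langle x\rangle]=[V,\langle x\rangle,\langle x\rangle]\le[V\cap M,\langle x\rangle]\le H^\F.$$
\end{proof}

If $T\notin\Sigma$ is a non-abelian simple subnormal subgroup of $G$, we denote by $G(T)$ the subgroup of all elements of $N_G(T)$ that induce on $T$ an automorphism in $\A_T$.

\begin{lem}\label{component}
Let $\F=\F(\sigma,\Sigma,\A)$ be standard, and let $T\notin\Sigma$ be a non-abelian simple subnormal subgroup of a group $G$. If $H$ is K-$\F$-subnormal in $G$, then $H\le G(T)$ or $T\le H^\F$.
\end{lem}
\begin{proof}
Assume $H\not\le G(T)$. The normal closure $T^G$ is a minimal normal subgroup of $G$. If it were not contained in $G^\F$, it would be $G$-isomorphic to a chief factor of $G/G^\F$. The definition of $\F$ would then give $T^G=T$ and $G=G(T)$. Hence $T\le G^\F$, which settles the case $H=G$.

We use induction as in the previous proof, with $M$ the term preceding $G$. If $G^\F\le M$, then $T\le M$. If $M\trianglelefteq G$ and $T\not\le M$, then $M$ centralizes $T^G$, contrary to $H\not\le G(T)$. So $T\le M$ in either case, and the induction hypothesis applies in $M$.
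\end{proof}

\begin{theo}\label{residual}
Let $\F$ be a standard formation, and let $H_1,\ldots,H_m$ be K-$\F$-subnormal subgroups of a group $G$. Then
$$\langle H_1,\ldots,H_m\rangle^\F=\langle H_1^\F,\ldots,H_m^\F\rangle.$$
\end{theo}
\begin{proof}
Write $\F=\F(\sigma,\Sigma,\A)$, and let $G$ be a counterexample of least order. By Lemma \ref{hered}, $G=\langle H_1,\ldots,H_m\rangle$, and $D=\langle H_1^\F,\ldots,H_m^\F\rangle$ is a proper subgroup of $V=G^\F$. The minimality of $G$ gives $DN=VN$ for every non-trivial normal subgroup $N$. In particular, $D$ is core-free in $G$.

Choose a minimal normal subgroup $N$ of $G$ inside $V$, so that $V=DN$. Since each $H_j^\F$ is subnormal in $G$, the subgroup $N$ normalizes $D$. Thus $D\trianglelefteq V$, and $V/D$ is a direct power of a simple group $T$. As $D$ is core-free, $V$ is a subdirect product of copies of $V/D$. Hence $V$ is itself a direct power of $T$.

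Suppose first that $T$ is non-abelian and $T\notin\Sigma$. Some simple direct factor $T_0$ of $V$ is not contained in $D$. By Lemma \ref{component}, every $H_j$ lies in $G(T_0)$, so $G=G(T_0)$. Then $G/C_G(T_0)\in\F$ by (A2). This gives the contradiction $T_0\le V\le C_G(T_0)$.

So $T$ is abelian or belongs to $\Sigma$, and $V$ is a $\rho$-group for some $\rho\in\sigma^*$. Write
$$G/V=X/V\times Y/V,$$
where $X/V$ is a $\rho$-group and $Y/V$ is a $\rho'$-group. Let $\Omega$ be the set of all $\rho'$-elements of $H_1\cup\ldots\cup H_m$, and put $E=\langle\Omega\rangle$. Since the $H_j$ generate $G$, we have $Y=VE$. By Lemma \ref{coprime},
$$L=\big\langle\,[V,\langle x\rangle]\,:\,x\in\Omega\,\big\rangle\le D.$$

We show that $L\trianglelefteq G$. Each $[V,\langle x\rangle]$ is normal in $V$, and each $x\in\Omega$ satisfies $[L,x]\le[V,x]\le L$. So $L\trianglelefteq Y$, and $E$ centralizes $V/L$. Now $EL/L$ is a central extension of a $\rho$-group by a $\rho'$-group, and it is generated by $\rho'$-elements. By the Schur--Zassenhaus theorem it is a $\rho'$-group. Hence
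$$Y/L=V/L\times EL/L,$$
and $EL$ contains all $\rho'$-elements of $Y$. On the other hand, $EL$ is generated by $\rho'$-elements, because $[v,x]=(x^{-1})^vx$. Therefore $EL$ is characteristic in $Y$, and $L=V\cap EL$ is normal in $G$.

Since $D$ is core-free, $L=\{1\}$. Thus $E\trianglelefteq G$ and $G=X\times E$, where $X$ is a $\rho$-group and $E\simeq Y/V\in\F$. If $\rho\in\sigma$, then $G$ is $\sigma$-nilpotent. Its chief factors below $V$ are abelian or powers of a member of $\Sigma$, and $G/V\in\F$. So $G\in\F$, contrary to $V\ne\{1\}$. If $\rho\notin\sigma$, then $\F$-groups are $\rho'$-groups. In this case $X=V$ is generated by the subgroups $H_j\cap V$, and $H_j\cap V\le H_j^\F$. This gives the final contradiction $V\le D$.
\end{proof}

\begin{cor}\label{sublattice}
Let $\F$ be a standard formation. Then the $\F$-subnormal subgroups of any group form a sublattice of its subgroup lattice, and so do the K-$\F$-subnormal subgroups.
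\end{cor}
\begin{proof}
The same argument works for both notions, and intersections are covered by Lemmas \ref{basic} and \ref{hered}. Let $G$ be of least order with $\F$-subnormal subgroups $H$ and $K$ whose join $J$ is not $\F$-subnormal. Clearly $\{1\}\ne J\ne G$.

Let $N$ be any minimal normal subgroup of $G$. By minimality, $JN$ is $\F$-subnormal in $G$, and $J$ would be $\F$-subnormal in $JN$ if $JN<G$. Hence $JN=G$. It follows that $J$ is core-free and that $J^G=G$. By Theorem \ref{residual}, $J^\F=\langle H^\F,K^\F\rangle$, so $J^\F$ is normalized by $N$ as well as by $J$. Thus $J^\F=\{1\}$, and $H,K\in\F$. Theorem \ref{residual}, applied to all conjugates of $H$ and $K$, now gives $G\in\F$. But then $J$ is $\F$-subnormal in $G$.
\end{proof}

We can now classify the GWP-formations. Part of the necessity is known (see \cite{K96} and \cite{BKP1}), but a direct proof is short. It uses Wielandt's device of choosing a maximal subnormal subgroup of a given kind.

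\begin{theo}\label{gwp}
A formation is a GWP-formation if and only if it is standard.
\end{theo}
\begin{proof}
Sufficiency is contained in Theorem \ref{residual}. Let $\F$ be a GWP-formation. If $M$ is a maximal subgroup of $G\in\F$, then $M^\F\le\langle G,M\rangle^\F=\{1\}$. So $\F$ is subgroup-closed. By Theorem \ref{structure}, it is enough to show that $\F$ is join-closed.

Let $H$ be maximal among the $\F$-subnormal $\F$-subgroups of a group $G$. We prove by induction on $|G|$ that $H\trianglelefteq G$. We may assume $H<G$. Then $H$ is $\F$-subnormal in an $\F$-normal maximal subgroup $M$ of $G$, and $H\trianglelefteq M$ by induction. So $R=G^\F$ normalizes $H$ and all its conjugates. Let $g\in G$ and $J=\langle H,H^g\rangle$. Then $J\in\F$ by hypothesis, and $J\trianglelefteq JR$. The trivial subgroup is $\F$-subnormal in $H$, hence in $G$, and hence in $JR$. Passing to $JR/J$, we see that $J$ is $\F$-subnormal in $JR$, which is $\F$-subnormal in $G$. So $J=H$, as required.

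If $K$ is any $\F$-subnormal $\F$-subgroup of $G$, then $HK$ is $\F$-subnormal by Lemma \ref{basic} and belongs to $\F$ by hypothesis. Thus $K\le H$. If such subgroups generate $G$, then $G=H\in\F$.
\end{proof}

When $\F$ contains all nilpotent groups, the join of the residuals is a product. Here we use Theorem 2.5 of \cite{FT}. For finite groups it states that, if $\sigma$ is a partition of the set $\mathbb P$ of all primes and $H$, $K$ are $\sigma$-subnormal (equivalently, K-$\N_\sigma$-subnormal) subgroups, then $\langle H,K\rangle^{\N_\sigma}=H^{\N_\sigma}K^{\N_\sigma}$.

\begin{cor}\label{product}
Let $\F$ be a standard formation containing all nilpotent groups. If $H$ and $K$ are K-$\F$-subnormal subgroups of a group $G$, then $\langle H,K\rangle^\F=H^\F K^\F$ and $H^\F K=KH^\F$.
\end{cor}
\begin{proof}
Write $\F=\F(\sigma,\Sigma,\A)$, so $\sigma$ is a partition of $\mathbb P$. The formation $\C=\F(\{\mathbb P\},\Sigma,\A)$ is standard, and $\F=\N_\sigma\cap\C$. Hence $X^\F=X^{\N_\sigma}X^\C$ for every group $X$. Also, $H$ and $K$ are both K-$\N_\sigma$-subnormal and K-$\C$-subnormal. Since $\C$ contains every soluble-by-$\C$ group, the subnormal subgroup $H^\C$ is perfect. So it permutes with the subnormal subgroups $K^\C$ and $K^{\N_\sigma}$. Put $J=\langle H,K\rangle$. The quoted result and Theorem \ref{residual} give
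$$J^\F=H^{\N_\sigma}K^{\N_\sigma}H^\C K^\C=H^{\N_\sigma}H^\C K^{\N_\sigma}K^\C=H^\F K^\F.$$
Finally, $H^\F K=J^\F K$ is a subgroup.
\end{proof}

\section{Lattice formations}\label{lat}

In this section $\F$ is not assumed to be subgroup-closed, so Lemma \ref{hered} is not available. We replace it by a construction in which every maximal chain has to pass through a prescribed subgroup.

\begin{lem}\label{forcing}
Let $\F$ be a formation. Let a subgroup $K$ of $G$ act on a group $Z$, and let $W=B\rtimes G$ be the twisted wreath product. If $B_1K$ is $\F$-subnormal in $W$, then $K$ is $\F$-subnormal in $Z\rtimes K$.
\end{lem}
\begin{proof}
If $w\in W\setminus BK$, then $w$ moves the factor $Z$ of $B$, so $Z\le B_1^w$. Hence every subgroup containing $B_1K$ either lies in $BK$ or contains $BK$. It follows that $BK$ is a term of every maximal chain from $B_1K$ to $W$. Thus $B_1K$ is $\F$-subnormal in $BK$, and it remains to factor out $B_1$.
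\end{proof}

For $K\le G$, put $\Delta(K)=\{(k,k):k\in K\}\le G\times G$. Given a formation $\F$, we denote by $\D$ the class of all groups $G$ such that $\Delta(G)$ is $\F$-subnormal in $G\times G$. By Lemma \ref{basic}, $\D$ is closed under quotients and finite direct products. It contains the abelian $\pi$-groups, where $\pi$ is the characteristic of $\F$. It also contains $\F$, because every subgroup between $\Delta(G)$ and $G\times G$ is a subdirect product of two copies of $G$.

\begin{lem}\label{diagonal}
Let $\F$ be a formation, and let $K\le G$. If $\Delta(K)$ is $\F$-subnormal in $G\times K$, then $K\in\D$, and the trivial subgroup is $\F$-subnormal in $Z(K)$.
\end{lem}
\begin{proof}
The subgroups between $\Delta(K)$ and $G\times K$ are precisely the groups
$$X_N=(N\times\{1\})\,\Delta(K),$$
where $N$ runs over the subgroups of $G$ normalized by $K$. Fix $L\trianglelefteq K$. Suppose that $X_M$ is an $\F$-normal maximal subgroup of $X_N$, and that $M\cap L\ne N\cap L$. Since $N\cap L\le K$ normalizes $M$, the product $M(N\cap L)$ is a $K$-invariant subgroup. By maximality it equals $N$. So $M\trianglelefteq N$, and there is a natural isomorphism
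$$X_N/(M\times\{1\})\simeq X_{N\cap L}/\big((M\cap L)\times\{1\}\big),$$
under which $X_M$ corresponds to $X_{M\cap L}$. Thus $X_{M\cap L}$ is an $\F$-normal maximal subgroup of $X_{N\cap L}$.

Applying this to each step of a chain from $\Delta(K)$ to $G\times K$, we find that $\Delta(K)$ is $\F$-subnormal in $X_L$. For $L=K$ we have $X_L=K\times K$, so $K\in\D$. For $L=Z(K)$ we have $\Delta(K)\trianglelefteq X_L$ and $X_L/\Delta(K)\simeq Z(K)$, which gives the second assertion.
\end{proof}

The point of the following lemma is that the generating subgroups are assumed to be $\F$-subnormal only in $G$, and not in their join.

\begin{lem}\label{generation}
Let $\F$ be a lattice formation. If $H_1,\ldots,H_m$ are $\F$-subnormal subgroups of a group $G$ and belong to $\D$, then $K=\langle H_1,\ldots,H_m\rangle$ belongs to $\D$.
\end{lem}
\begin{proof}
Let $K$ act on $Z=G$ by conjugation, and form the twisted wreath product $W=B\rtimes G$. For $L\le K$, we may identify $Z\rtimes L$ with $G\times L$ so that $L$ becomes $\Delta(L)$.

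Now $\Delta(H_j)$ is $\F$-subnormal in $H_j\times H_j$, which is $\F$-subnormal in $G\times H_j$. Hence $B_1H_j$ is $\F$-subnormal in $BH_j$. The latter is $\F$-subnormal in $W$, being the preimage of $H_j$. By the lattice property, the join $B_1K$ of the subgroups $B_1H_j$ is $\F$-subnormal in $W$. Lemma \ref{forcing} shows that $\Delta(K)$ is $\F$-subnormal in $G\times K$, and Lemma \ref{diagonal} gives $K\in\D$.
\end{proof}

\begin{lem}\label{cyclic}
Let $\F$ be a lattice formation of characteristic $\pi$, and let $G\in\D$. Then $G$ is a $\pi$-group, and all its cyclic subgroups are $\F$-subnormal.
\end{lem}
\begin{proof}
For $g\in G$, the subgroup
$$\Delta(G)\cap\Delta(G)^{(1,g)}=\Delta\big(C_G(g)\big)$$
is $\F$-subnormal in $G\times G$. Projecting onto $G$, we see that $C_G(g)$ is $\F$-subnormal in $G$. So is every intersection of centralizers. In particular, $g$ lies in the abelian $\F$-subnormal subgroup $Z(C_G(g))$. Moreover, $Z(G)$ is $\F$-subnormal in $G$, and hence so is $\{1\}$, by Lemma \ref{diagonal}.

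Since all subgroups of an abelian $\pi$-group are $\F$-subnormal, it remains to show that $G$ is a $\pi$-group. Choose a counterexample $G\in\D$ of least order, and a prime $p\in\pi(G)\setminus\pi$. The first step of a chain from $\{1\}$ to $G$ gives an $\F$-subnormal subgroup $C$ of prime order $r\in\pi$. By minimality $G/C^G$ is a $\pi$-group, so $p$ divides $|C^G|$. But $C^G\in\D$ by Lemma \ref{generation}, so $C^G=G$.

Let $K$ be an abelian $\F$-subnormal subgroup of $G$ of order divisible by $p$. Let $U$ be a non-trivial irreducible $\mathbb F_rK$-module on which $K$ acts through a quotient of order $p$. Form the twisted wreath product $W=B\rtimes G$ for this action. For each $g\in G$, the subgroup $BC^g$ is an $\F$-subnormal $r$-subgroup of $W$. Hence its subgroups $B_1$ and $C^g$ are $\F$-subnormal in $W$. By the lattice property, $G=C^G$ is $\F$-subnormal in $W$. So is $K$, and therefore so is $B_1K$.

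By Lemma \ref{forcing}, the maximal subgroup $K$ of $U\rtimes K$ is $\F$-normal. This means that $U\rtimes C_p\in\F$. Thus $C_p\in\F$, a contradiction.
\end{proof}

\begin{theo}\label{saturation}
Let $\F$ be a lattice formation. Then $\D$ is a standard formation which contains $\F$ and has the same primitive groups as $\F$.
\end{theo}
\begin{proof}
Let $G\in\D$. By Lemma \ref{cyclic}, the cyclic subgroups of $G$ are $\F$-subnormal and belong to $\D$. Hence every subgroup of $G$ is $\F$-subnormal, and belongs to $\D$ by Lemma \ref{generation}. So $\D$ is closed under subgroups, quotients and finite direct products, and is therefore a subgroup-closed formation.

If $G\in\D$ is primitive, then a core-free maximal subgroup of $G$ is $\F$-subnormal, so $G\in\F$. Thus $\F$ and $\D$ have the same primitive groups, and $\D$-subnormality coincides with $\F$-subnormality. Lemma \ref{generation} now shows that $\D$ is join-closed, and Theorem \ref{structure} applies.
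\end{proof}

This yields the solution of Shemetkov's problem.

\begin{theo}\label{local}
For a formation $\F$, the following conditions are equivalent:
\begin{itemize}
\item[\rm(1)] $\F$ is a local lattice formation;
\item[\rm(2)] $\F=\F(\sigma,\Sigma,\A)$ for some admissible triple $(\sigma,\Sigma,\A)$;
\item[\rm(3)] $\F$ is a GWP-formation.
\end{itemize}
\end{theo}
\begin{proof}
Conditions (2) and (3) are equivalent by Theorem \ref{gwp}, and (2) implies (1) by Lemma \ref{standard} and Corollary \ref{sublattice}. Assume (1), and let $G\in\D$. Since $G/\Phi(G)$ is a subdirect product of primitive quotients of $G$, it belongs to $\F$ by Theorem \ref{saturation}. As $\F$ is saturated, $G\in\F$. So $\F=\D$ is standard.
\end{proof}

A non-local lattice formation can differ from a standard one only at the blocks consisting of a single prime.

\begin{theo}\label{general}
A formation $\F$ is a lattice formation if and only if there are an admissible triple $(\sigma,\Sigma,\A)$ and, for each block of the form $\{p\}$, a non-trivial formation $\mathfrak P_p$ of $p$-groups, such that $\F$ consists of the groups in $\F(\sigma,\Sigma,\A)$ whose Sylow $p$-subgroup lies in $\mathfrak P_p$ whenever $\{p\}\in\sigma$. In particular, every lattice formation is subgroup-closed.
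\end{theo}
\begin{proof}
A primitive $\sigma$-nilpotent group is a $\rho$-group for a single block $\rho$, and the only primitive $p$-group is $C_p$. So a formation of the stated form has the same primitive groups as $\F(\sigma,\Sigma,\A)$. It is therefore a lattice formation by Corollary \ref{sublattice}. It is also subgroup-closed, by Lemma \ref{standard} and P.~M.~Neumann's theorem that formations of nilpotent groups are subgroup-closed (see \cite{DH}, IV.1.16).

Conversely, let $\F$ be a lattice formation, and write $\D=\F(\sigma,\Sigma,\A)$ using Theorem \ref{saturation}. A group in $\D$ belongs to $\F$ if and only if its Hall $\rho$-subgroup does for each block $\rho$. For a block $\{p\}$, let $\mathfrak P_p$ be the formation of all $p$-groups in $\F$; it contains the primitive group $C_p$.

It remains to show that, if $|\rho|\ge2$, then every $\rho$-group $G\in\D$ belongs to $\F$. Let $q\in\rho$, and let $U$ be an irreducible $\mathbb F_qG$-module. The group $U\rtimes(G/C_G(U))$ is primitive and belongs to $\D$, so it belongs to $\F$. The subgroups $C_G(U)$ intersect in $O_q(G)$, and hence $G/O_q(G)\in\F$. Using two different primes $q\in\rho$, we conclude that $G\in\F$.
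\end{proof}

The maximality of the steps in Shemetkov's definition is essential here. Let $\F$ be the local formation of all groups with no composition factor $\Alt(5)$. It contains $\Alt(6)$, so it is not subgroup-closed. Since $\F$ is closed under normal subgroups and extensions, $G^\F\le H\le G$ implies $G^\F\le H^\F$. So the subgroups joined to $G$ by an arbitrary chain with $H_i^\F\le H_{i-1}$ are just those containing $G^\F$, and they form a sublattice. Kegel's definition also allows non-maximal steps, and our results leave the following question open.

\begin{quest}
Which formations $\F$, not assumed to be subgroup-closed, have the property that the K-$\F$-subnormal subgroups form a sublattice in every group?
\end{quest}

\end{document}
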